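# The Winner's Curse under Linkage Disequilibrium: Rerandomized Inverse Variance Weighting after Clumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rerandomized inverse variance weighted (RIVW) estimator allows one sample to be used both to select instruments and to estimate a causal effect. Its limit theory assumes independent SNPs selected one at a time. We remove both restrictions. For correlated SNPs and overlapping samples, we prove conditional asymptotic normality after thresholding and after p-value clumping, under the weakest instrument strength conditions established for the independent case. The result follows from a finite-sample bound for a self-normalized estimating function. We show that it cannot extend to all selection rules if one conditions only on the selected set. It does extend to every almost everywhere locally constant rule after a refinement of the conditioning event, and the estimator then has a closed form.

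## 1 Introduction

### 1.1 Motivation

Summary-data Mendelian randomization (MR) uses genetic variants (SNPs) as instruments. Choosing the SNPs from the data that also estimate their effects creates a winner's curse. Ma, Wang and Wu (2023), henceforth MWW, remove this bias by randomizing the selection and then Rao–Blackwellizing. Their Theorem 1 shows that the resulting RIVW estimator is asymptotically normal given the selected set.

That theorem requires independent SNPs. Nearby SNPs, however, are correlated through linkage disequilibrium (LD), and the usual response is *clumping*, which keeps the most significant SNP in each neighborhood. Conditioning on the result makes the summary statistics both dependent and non-Gaussian. MWW leave the further study of correlated instruments to future work.

### 1.2 Our contributions

On the methodology side, we express the RIVW estimator through the derivatives of one function, the log probability of the selection event. This gives an estimator and a standard error for any covariance matrix and any randomized selection rule.

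On the theoretical side, Theorem 1 proves conditional asymptotic normality under LD in three cases: thresholding, clumping with full Rao–Blackwellization, and general rules with a refined conditioning event. The LD matrix need not be block diagonal or invertible, and the threshold is arbitrary. Theorem 2 gives a finite-sample bound for each selection outcome. Proposition 1 shows that some restriction on the conditioning event is necessary.

### 1.3 Existing literature

Let $s$ be the number of selected SNPs, $\kappa$ their average strength, and $\lambda$ the threshold. MWW assume $\lambda\to\infty$ and $\kappa/\lambda^2\to\infty$. The strongest subsequent result we know is due to Liu et al. (2026). They allow sample overlap, drop $\lambda\to\infty$, and require only $\kappa\sqrt s\to\infty$, the analogue of the condition of Ye, Shao and Kang (2021). Those improvements are theirs, and they concern independent SNPs under thresholding.

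For correlated SNPs, MWW (Section 5.3) propose a Rao–Blackwell correction tailored to clumping, but their limit theorems do not cover it. Robertson, Prevost and Bowden (2016) derive conditionally unbiased estimators of correlated associations. Wang, Zhang and Lin (2024) handle many correlated weak instruments, using a supplemental sample for selection. Rao–Blackwellization after general randomized selection appears in Tian and Taylor (2018).

Our proofs adapt two known ideas. Nourdin and Nualart (2010) and Nourdin, Nualart and Peccati (2016) obtain mixed normal limits for Gaussian divergences by controlling derivatives in a single direction. Exchanging parts of two independent copies of a random field is familiar from disagreement percolation and cluster swapping (van den Berg, 1993; Sheffield, 2005).

### 1.4 Summary data framework with correlated SNPs

For $j=1,\dots,p$, let $\hat\gamma_j$ and $\hat\Gamma_j$ be the estimated SNP–exposure and SNP–outcome associations, with standard errors $\sigma_{X_j}$ and $\sigma_{Y_j}$. Their means are $\gamma_j$ and $\beta\gamma_j$, where $\beta$ is the causal effect. Put
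$$X_j=\hat\gamma_j/\sigma_{X_j},\qquad Y_j=\hat\Gamma_j/\sigma_{X_j},\qquad \theta_j=\gamma_j/\sigma_{X_j},\qquad w_j=\sigma_{X_j}^2/\sigma_{Y_j}^2 .$$

**Assumption 1 (Measurement error model).** $G=(X,Y)\sim\mathcal N(\mu,\Omega)$, where $\mu=(\theta,\beta\theta)$, $\Omega$ is known, and $\Omega_{XX}$ has unit diagonal. For a constant $L\ge1$, we have $\|\Omega\|\le L$ and $|\beta|\le L$. The weights $w_j$ and the randomization level $\eta$ below lie in $[1/L,L]$.

The model of MWW is the case of diagonal $\Omega$. In the model of Liu et al., each of the four blocks of $\Omega$ is diagonal.

## 2 Winner's curse under clumping

Let $Z\sim\mathcal N(0,\eta^2I_p)$ be independent of $G$, and let $W=X+Z$. *Thresholding* selects $\{j:|W_j|>\lambda\}$.

*Clumping* also uses a fixed graph that links SNPs in LD. Among the SNPs with $|W_j|>\lambda$, it selects the one with the largest $|W_j|$, removes it and its neighbors from consideration, and repeats. We say that the graph has *window* $d\ge1$ if linked SNPs satisfy $|i-j|\le d$.

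Correcting for the threshold does not correct for clumping. Take two linked SNPs with correlation $\varrho<1$ and a common effect far above $\lambda$. The threshold correction is then negligible, yet
$$\mathbb E[X_1-\theta_1\mid W_1>W_2]=\frac{1-\varrho}{\sqrt{\pi(1-\varrho+\eta^2)}}>0 .$$

## 3 Rerandomized IVW estimator

### 3.1 Winner's curse removal

**Step 1 (Randomized selection).** Select a set $S=S(W)$. Fix in advance a countable partition of $\mathbb R^p$, up to a null set, into cells of positive measure on which $S$ is constant. Record the cell $K$ that contains $W$.

The *full* partition consists of the level sets of $S$, so that conditioning on $K$ means conditioning on the selected set. A *box* partition has cells that are products of intervals.

Every rule that is locally constant outside a null set admits a box partition: take the maximal dyadic cubes of side at most one on which $S$ is constant. Examples are clumping on an arbitrary graph, top-$k$ selection, and Benjamini–Hochberg selection. Coarser partitions give estimating functions with smaller variance.

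**Step 2 (Rao–Blackwellization).** Let $H(x)=-\log\mathbb P(x+Z\in K)$ and $\Lambda=\mathrm{Cov}(G,X)$. Set
$$\hat\mu=(\hat X,\hat Y)=G+\Lambda\nabla H(X),\qquad \hat\Sigma=\Omega+\Lambda\nabla^2H(X)\Lambda^\top .$$

We write $H_{ij},H_{ijk},\dots$ for the partial derivatives of $H$ at $X$. For a box with sides $(l_j,u_j)$,
$$H(x)=-\sum_j\log\Big\{\Phi\Big(\frac{u_j-x_j}\eta\Big)-\Phi\Big(\frac{l_j-x_j}\eta\Big)\Big\}.$$

### 3.2 Estimation and inference

**Step 3 (RIVW estimator).** Compute
$$\hat\beta=\frac1{\hat D}\sum_{j\in S}w_j\{\hat X_j\hat Y_j-(\hat\Sigma_{XY})_{jj}\},\qquad \hat D=\sum_{j\in S}w_j\{\hat X_j^2-(\hat\Sigma_{XX})_{jj}\}.$$

For independent SNPs and thresholding, this is exactly the estimator of MWW, or that of Liu et al. when the samples overlap. Let $A=\mathrm{diag}(w_j\mathbf 1_{j\in S})$. Then $\hat\beta$ is the root of
$$U(b)=\hat\mu^\top B_b\hat\mu-\mathrm{tr}(B_b\hat\Sigma),\qquad B_b=\begin{pmatrix}-bA&0\\A&0\end{pmatrix}.$$

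**Step 4 (Statistical inference).** With $h=B_b\hat\mu$, $e=(B_b+B_b^\top)\hat\mu$, $a=\Lambda^\top h$ and $M=\Lambda^\top B_b\Lambda$, define
$$T(b)=e^\top\hat\Sigma h-\sum_{i,j,k}H_{ijk}M_{ij}a_k,\qquad \hat{\mathsf V}=T(\hat\beta)/\hat D^2 .$$
Report the interval $\hat\beta\pm\Phi^{-1}(1-\alpha/2)\hat{\mathsf V}^{1/2}$.

A studentized statistic is set to zero if its variance estimate is undefined or not positive.

## 4 Theoretical investigations

### 4.1 Notation and assumptions

Let $s=|S|$ and $\kappa=s^{-1}\sum_{j\in S}\theta_j^2$. These are $p_\lambda$ and $\kappa_\lambda$ in MWW. Put
$$n_j=1+\theta_j^2,\qquad N=\sum_{j\in S}n_j,\qquad D=\sum_{j\in S}w_j\theta_j^2,\qquad r_{jk}=|(\Omega_{XX})_{jk}|+|(\Omega_{XY})_{jk}| .$$
We write $\mathbb E_K$, $\mathbb P_K$ and $\|\cdot\|_q$ for expectation, probability and the $L^q$ norm given $W\in K$. The Euclidean norm is $|\cdot|$. Positive constants $c,C$ depend only on $L$, and on $d$ when a window is specified.

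**Assumption 2 (Nondegenerate selected SNPs).** $S$ is nonempty, $\mathrm{Var}(X_S)\succeq I/L$, and $\mathrm{Var}(Y_S\mid X)\succeq I/L$. Both matrices are computed from $\Omega$ with $S$ held fixed.

This holds for every nonempty $S$ if $\Omega\succeq I/L$. It also permits perfect LD among SNPs that are not selected together.

**Assumption 3 (Summable LD, strength, and no dominant instrument).** The row and column sums of $(r_{jk})$ are at most $L$. In probability,
$$s\to\infty,\qquad \kappa\sqrt s\to\infty,\qquad \max_{j\in S}\theta_j^2\Big/\sum_{j\in S}\theta_j^2\to0 .$$

The three limits are the conditions used by Liu et al. for independent SNPs.

### 4.2 Properties of the Rao–Blackwellized estimator

Let $\psi=\hat\mu-\mu$. For $v\in\mathbb R^{2p}$, let $\partial_v=(\Omega v)^\top\nabla_G$.

**Lemma 1 (Bias correction and integration by parts).** Let Assumption 1 hold, and fix a cell $K$, a vector $v$ and a matrix $B$.

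(i) Both $v^\top\psi$ and $\hat\mu^\top B\hat\mu-\mathrm{tr}(B\hat\Sigma)-\mu^\top B\mu$ have conditional mean zero. Their $L^q$ norms are at most $C_q|v|$ and $C_q\{|(B+B^\top)\mu|+\|B\|_F\}$, respectively.

(ii) If $F(G)$ is $C^1$, and $F$ and $\nabla F$ have polynomial growth, then $\mathbb E_K[v^\top\psi\,F]=\mathbb E_K[\partial_vF]$.

In particular, $\mathbb E_KU(\beta)=0$ for every selection rule.

### 4.3 Properties of the RIVW estimator

**Theorem 1 (Asymptotic normality under LD).** Let Assumptions 1 and 3 hold, and let Assumption 2 hold with probability tending to one. Consider any of the following:

- (a) thresholding, with the full partition;
- (b) clumping on a graph with fixed window $d$, with the full partition;
- (c) any selection rule, with a box partition.

In (a) and (b), the threshold may be any sequence $\lambda\ge0$. Then
$$\sup_t\Big|\mathbb P_K\big\{\hat{\mathsf V}^{-1/2}(\hat\beta-\beta)\le t\big\}-\Phi(t)\Big|\overset{\mathrm p}{\to}0,\qquad \hat{\mathsf V}\asymp_{\mathrm p}\frac{1+\kappa}{s\kappa^2}.$$

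For independent SNPs, case (a) recovers Theorem 1 of MWW, including its normalization by the conditional variance (Section C.1).

The finite-sample result uses two indices. The first measures the largest contribution of one SNP. Let
$$\ell_j=(\Omega_{XX}A\theta)_j^2+(\Omega_{XY}A\theta)_j^2+\sum_{k\in S}r_{jk}^2,\qquad \rho=\max_j\ell_j/N .$$
The second measures the dependence created by selection. Let
$$c_{ij}=\|H_{ij}\|_8+\sum_k\|H_{ijk}\|_8+\sum_{k,l}\|H_{ijkl}\|_8,\qquad \chi_i=\sum_jc_{ij},$$
$$\Delta=1+\frac1N\sum_{i,j}(1+\chi_i)c_{ij}\ell_j .$$
We call $K$ *simple* if, up to a null set, it is a disjoint union of at most $e^{Ls}$ convex sets.

**Theorem 2 (Finite-sample bound).** Let Assumption 1 hold. For every simple cell $K$ that satisfies Assumption 2, the conditional law given $W\in K$ obeys
$$d_{\mathrm{TV}}\Big(\frac{U(\beta)}{\sqrt{T(\beta)}},\,\mathcal N(0,1)\Big)\le C\Delta\sqrt\rho,$$
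$$\sup_t\Big|\mathbb P_K\big\{\hat{\mathsf V}^{-1/2}(\hat\beta-\beta)\le t\big\}-\Phi(t)\Big|\le C\Delta\sqrt\rho+C\Big(\frac{1+\kappa}{s\kappa^2}\Big)^{1/4}.$$

In cases (a) and (c), we show that $\Delta\le C$ for every cell, however unlikely. In case (b), we show that $\Delta=O_{\mathrm p}(1)$. The proof of Theorem 2 does not require $T(\beta)$ to concentrate. It requires only that $T(\beta)$ change little along the direction $h$.

One might hope that the full partition works for every rule. This is false even for independent, strong instruments.

**Proposition 1 (Failure for a general rule).** Let $\Omega=I$, fix $\eta$ and $\beta\ne0$, and let $\theta_j=t_p\to\infty$ for all $j$. Select all SNPs if $p^{-1}\sum_jW_j>t_p$, and all but one otherwise. Assumptions 1–3 hold. With the full partition, conditionally on the first outcome, both $t_p\sqrt p\,(\hat\beta-\beta)$ and $\hat{\mathsf V}^{-1/2}(\hat\beta-\beta)$ converge in law. The first limit is not Gaussian, and the second has nonzero mean.

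## 5 Extension to balanced horizontal pleiotropy

Independent Gaussian direct effects add a term to the outcome covariance. Suppose that $\Omega_{YY}=\Omega^0+\tau^2\Pi$, where only $\tau$ is unknown, $\Pi\succeq0$, $\|\Pi\|\le L$ and $\Pi_{jj}\ge1/L$. The estimator $\hat\beta$ does not involve $\tau$. Let $\hat\Sigma^0$ be $\hat\Sigma$ computed with $\tau=0$, and put
$$J(b)=\sum_{j\in S}\big\{(\hat Y_j-b\hat X_j)^2-(\hat\Sigma^0_{YY}-2b\hat\Sigma^0_{XY}+b^2\hat\Sigma^0_{XX})_{jj}\big\},\qquad \hat\tau^2=\frac{J(\hat\beta)}{\mathrm{tr}\,\Pi_{SS}} .$$

**Corollary 1.** Theorem 1 remains true when $\hat\tau^2$ replaces $\tau^2$ in $\hat{\mathsf V}$.

## 6 Closing remarks

Neither independence nor one-at-a-time selection is needed for the asymptotic normality of RIVW. Several limitations remain. We treat $\Omega$ as known, and our pleiotropy result is Gaussian, whereas the results for independent SNPs allow other distributions. In case (b), the derivatives of $H$ must be computed numerically, and our constants grow rapidly with $d$. Case (c) avoids both difficulties at the price of conditioning on more information. We have not characterized the graphs for which full Rao–Blackwellization remains asymptotically normal.

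## Supplementary Material

### A Proof of Lemma 1

Following MWW, take $G_{\mathrm{ini}}=G-\eta^{-2}\Lambda Z$. It is uncorrelated with $W$, hence independent of $W$. Given $W\in K$, therefore,
$$\xi=G_{\mathrm{ini}}-\mu\sim\mathcal N(0,\Sigma),\qquad \Sigma=\Omega+\eta^{-2}\Lambda\Lambda^\top,\qquad \|\Sigma\|\le C .$$

Given $G$ and $K$, the law of $W$ is an exponential family with natural parameter $X/\eta^2$. Thus $\nabla H=-\eta^{-2}\mathbb E_K[Z\mid G]$, and for $r\ge2$,
$$H_{i_1\dots i_r}=\eta^{-2}\mathbf 1\{r=2,\ i_1=i_2\}-\eta^{-2r}\,\mathrm{cum}_K(Z_{i_1},\dots,Z_{i_r}\mid G).\tag{1}$$
It follows that $\hat\mu=\mathbb E_K[G_{\mathrm{ini}}\mid G]$ and $\hat\Sigma=\Sigma-\mathrm{Var}_K(G_{\mathrm{ini}}\mid G)$. Consequently,
$$\hat\mu^\top B\hat\mu-\mathrm{tr}(B\hat\Sigma)=\mathbb E_K[G_{\mathrm{ini}}^\top BG_{\mathrm{ini}}-\mathrm{tr}(B\Sigma)\mid G].$$
Part (i) follows from Jensen's inequality and the moment bounds for Gaussian linear and quadratic forms.

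The conditional law of $G$ is its Gaussian law reweighted by $e^{-H(X)}\le1$. Since $e^{-H(x)}\ge c_Ke^{-C|x|^2}$, the conditional moments of $Z$ grow polynomially in $x$, and so do the derivatives of $H$. Gaussian integration by parts applied to $Fe^{-H}$ gives (ii). ∎

### B Proof of Theorem 2

Put $\varepsilon=\Delta\sqrt\rho$, and assume without loss of generality that $\varepsilon\le1$. Note that $\sum_j\ell_j\le CN$. Also $\rho N\ge1$, because $\ell_j\ge1$ for $j\in S$. By Cauchy–Schwarz and the definition of $\Delta$,
$$\sum_i\Big(\sum_jc_{ij}\sqrt{\ell_j}\Big)^2\le\Delta N,\qquad \sum_j\chi_j\ell_j\le\Delta N.\tag{2}$$

#### B.1 Stability of the variance estimator

Fix $|b|\le L+1$ and write $B=B_b$. Direct differentiation gives $\partial_v\hat\mu=\hat\Sigma v$ and $\partial_hU(b)=T(b)$. Apply Lemma 1(ii) to each coordinate of $hF$ and sum. This yields
$$\mathbb E_K[\delta_bF]=\mathbb E_K[\partial_hF],\qquad \delta_b=\psi^\top h-\mathrm{tr}(B\hat\Sigma)=U(b)-\mu^\top B\hat\mu.\tag{3}$$
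Since $\mu^\top B_\beta=0$, we have $\delta_\beta=U(\beta)$.

**Lemma 2.** For $|b|\le L+1$,
$$\big\||\hat\Sigma h|\big\|_4\le C\sqrt{\Delta N},\qquad \|\partial_hT(b)\|_2\le C\varepsilon N^{3/2},\qquad \|T(b)\|_2\le CN .$$

*Proof.* Put $a'=\Lambda^\top e$ and $u_k=\sum_{i,j}H_{ijk}M_{ij}$. Lemma 1(i) gives
$$\big\||h|+|e|\big\|_8\le C\sqrt N,\qquad \|a_j\|_8+\|a'_j\|_8\le C\sqrt{\ell_j}.$$
Also $|M_{ij}|\le C\min(1,\sqrt{\ell_i})$. By Hölder's inequality, the $i$th coordinates of $\nabla^2Ha$, $\nabla^2Ha'$ and $u$ have $L^4$ norms at most $C\sum_jc_{ij}\sqrt{\ell_j}$. By (2), the lengths of $\hat\Sigma h$, $\hat\Sigma e$ and $u$ therefore have $L^4$ norms at most $C\sqrt{\Delta N}$.

Differentiating $T(b)=e^\top\hat\Sigma h-u^\top a$ gives
$$\begin{aligned}\partial_hT(b)={}&(\hat\Sigma h)^\top(B+B^\top)\hat\Sigma h+(\hat\Sigma e)^\top B\hat\Sigma h-u^\top\Lambda^\top B\hat\Sigma h\\&+\sum H_{ijk}a'_ia_ja_k-\sum H_{ijkl}M_{ij}a_ka_l .\end{aligned}$$
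The first three terms have $L^2$ norm at most $C\Delta N$. The symmetry of the derivatives and the inequality $2\sqrt{\ell_k\ell_l}\le\ell_k+\ell_l$ bound the last two by $C\sqrt{\rho N}\sum_j\chi_j\ell_j$ and $C\sum_j\chi_j\ell_j$. Now (2) and $\rho N\ge1$ give the second claim.

Let $\bar U=U(b)-\mathbb E_KU(b)$. Lemma 1(i) gives $\|\bar U\|_4+\|\delta_b\|_4\le C\sqrt N$. Taking $F=\bar UT(b)$ in (3),
$$\|T(b)\|_2^2=\mathbb E_K[\delta_b\bar UT(b)]-\mathbb E_K[\bar U\partial_hT(b)]\le CN\|T(b)\|_2+CN^2,$$
which proves the third claim. ∎

#### B.2 A lower bound on the variance estimator

**Lemma 3.** $\mathbb P_K(|\hat X_S|^2<cN)\le C\varepsilon$.

*Proof.* Let $\delta\in(0,1)$ be a constant chosen below. If $|\theta_S|>\delta\sqrt s/2$, then $|\theta_S|^2\ge cN$. The claim follows from Chebyshev's inequality applied to $\theta_S^\top\hat X_S$.

Otherwise $N\le2s$. Writing $\psi_S=\hat X_S-\theta_S$, it suffices to show that $\mathbb P_K(|\psi_S|\le\delta\sqrt s)\le C\varepsilon$.

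Write $X=\theta+\Omega_{XX}^{1/2}g$ with $g$ standard normal. Condition on $W$ lying in one convex piece of $K$. By Prékopa's theorem, the density of $g$ is then a standard Gaussian density times a log-concave function. The Brascamp–Lieb inequality gives $\mathrm{Var}\,F(g)\le\mathbb E|\nabla F(g)|^2$ for this law.

Hence the distance from $X_S$ to its conditional mean has expectation at most $\sqrt s$ and variance at most $L$. There is therefore a union $E$ of at most $e^{Ls}$ balls of radius $2\sqrt s$ such that $\mathbb P_K(X_S\notin E)\le L/s$.

Let $\upsilon\in[0,1]$ be a smooth cutoff function of $|\psi_S|/(\delta\sqrt s)$, equal to one on $[0,1]$ and zero on $[2,\infty)$. Let $\varphi$ be the density of the measure $\mathbb E_K[\upsilon;X_S\in\cdot\,]$, and put $R=\mathrm{Var}(X_S)$. For a compactly supported $C^1$ vector field $f$ with $|f|\le1$, Lemma 1(ii) gives
$$\int\varphi\,\mathrm{div}f=\mathbb E_K\big[(\upsilon\psi_S-\partial_S\upsilon)^\top R^{-1}f(X_S)\big].$$
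Here $\partial_S\upsilon$ collects the derivatives $\partial_v\upsilon$ for the coordinate vectors $v$ of $X_S$. It satisfies $|\partial_S\upsilon|\le C\|(\hat\Sigma_{XX})_{SS}\|/(\delta\sqrt s)$. By (2),
$$\mathbb E_K\|(\hat\Sigma_{XX})_{SS}\|\le L+L\,\mathbb E_K\|\nabla^2H\,(\Omega_{XX})_{\cdot S}\|_F\le C\sqrt{\Delta s}.$$
The total variation of $\varphi$ therefore satisfies
$$\mathrm{TV}(\varphi)\le2L\delta\sqrt s\,\mathbb E_K\upsilon+C\sqrt\Delta/\delta .$$

The isoperimetric Sobolev inequality states that $\|\varphi\|_{L^{s/(s-1)}}\le\mathrm{TV}(\varphi)/(s\,v_s^{1/s})$, where $v_s$ is the volume of the unit ball in $\mathbb R^s$. By Hölder's inequality,
$$\mathbb E_K\upsilon-\frac Ls\le\int_E\varphi\le\frac{2e^L}{\sqrt s}\mathrm{TV}(\varphi)\le4Le^L\delta\,\mathbb E_K\upsilon+\frac{C\sqrt\Delta}{\delta\sqrt s}.$$
Choosing $\delta=(8Le^L)^{-1}$ gives $\mathbb E_K\upsilon\le C\varepsilon$. ∎

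From now on, write $U=U(\beta)$ and $T=T(\beta)$.

**Lemma 4.** There is a constant $c_1>0$ such that $\mathbb P_K(T<c_1N)\le C\varepsilon$.

*Proof.* The residual $Y_\perp=Y-\mathbb E[Y\mid X]$ is independent of $(X,Z)$, and its covariance is $\Omega_\perp=\mathrm{Var}(Y\mid X)$. Put
$$U_\perp=\hat X^\top AY_\perp,\qquad T_\perp=\hat X^\top A\Omega_\perp A\hat X,\qquad \partial_\perp=(\Omega_\perp A\hat X)^\top\nabla_Y .$$
Since $\hat X$ depends only on $X$, Gaussian integration by parts gives $\mathbb E_K[U_\perp F]=\mathbb E_K[\partial_\perp F]$. Moreover,
$$\partial_\perp U=\partial_\perp U_\perp=T_\perp,\qquad \partial_\perp T=(A\Omega_\perp A\hat X,0)^\top\hat\Sigma h .$$
We have $\|U_\perp\|_2\le C\sqrt N$, and Lemma 2 gives $\|\partial_\perp T\|_2\le C\varepsilon N^{3/2}$. By Assumption 2 and Lemma 3, we can choose $c_1$ so that $\mathbb P_K(T_\perp<4c_1N)\le C\varepsilon$.

Let $g\in[0,1]$ be a smooth function of $T/N$, equal to one on $(-\infty,c_1]$ and zero on $[2c_1,\infty)$. The two integration by parts formulas give
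$$\mathbb E_K[U^2g]=\mathbb E_K[Tg]+O(\varepsilon N).$$
They also show that $\mathbb E_K[U_\perp Ug]$ and $\mathbb E_K[U_\perp^2g]$ both equal $\mathbb E_K[T_\perp g]+O(\varepsilon N)$. Hence
$$0\le\mathbb E_K[(U-U_\perp)^2g]\le\mathbb E_K[(T-T_\perp)g]+C\varepsilon N\le-2c_1N\,\mathbb E_Kg+C\varepsilon N .$$
Thus $\mathbb E_Kg\le C\varepsilon$. ∎

#### B.3 Normal approximation

Let $Q=U/\sqrt T$, and let $\varphi:\mathbb R\to[0,1]$ be continuous. The Stein equation
$$f'(z)-zf(z)=\varphi(z)-\int\varphi\,d\Phi$$
has a $C^1$ solution with $|f|,|f'|\le2$.

Now let $g\in[0,1]$ be a smooth function of $T/N$, equal to zero on $(-\infty,c_1/2]$ and one on $[c_1,\infty)$. Use (3) with $F=gT^{-1/2}f(Q)$. Since $\partial_hU=T$,
$$\mathbb E_K\big[g\{Qf(Q)-f'(Q)\}\big]=\mathbb E_K\Big[\partial_hT\Big\{\frac{g'f(Q)}{N\sqrt T}-\frac{g\,(f(Q)+Qf'(Q))}{2T^{3/2}}\Big\}\Big].$$
The expression in braces on the right is at most $CN^{-3/2}(1+|U|/\sqrt N)$ in absolute value. By Lemma 2, the right side is $O(\varepsilon)$. By Lemma 4, removing $g$ from the left side costs $O(\varepsilon)$. Taking the supremum over $\varphi$ proves the total variation bound.

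For the second bound, put $\omega=\sqrt N/D$, so that $\omega^2\asymp(1+\kappa)/(s\kappa^2)$. We may assume that $\omega$ is small. We have $\hat\beta-\beta=U/\hat D$, and Lemma 1(i) gives $\|\hat D-D\|_2\le C\sqrt N$. The event
$$\mathcal E=\{T\ge c_1N,\ \hat D\ge D/2,\ |\hat\beta-\beta|\le1\}$$
thus has conditional probability at least $1-C(\varepsilon+\omega^2)$.

The function $T(b)$ is a quadratic polynomial in $b$. On $\mathcal E$, it follows that
$$|T(\hat\beta)-T|\le C\frac{|U|}D\big\{|T(\beta-1)|+|T|+|T(\beta+1)|\big\}.$$
Lemma 2 gives $\mathbb E_K[|T(\hat\beta)/T-1|;\mathcal E]\le C\omega$. Outside an event of probability $C(\varepsilon+\sqrt\omega)$, the studentized estimator is therefore $Q$ times a factor in $[1-\sqrt\omega,1+\sqrt\omega]$. Such a factor changes the Kolmogorov distance by at most $C\sqrt\omega$. ∎

### C Proof of Theorem 1

Under Assumption 3, Cauchy–Schwarz gives
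$$\ell_j\le C\sum_{k\in S}r_{jk}n_k,\qquad \rho\le C\max_{k\in S}n_k/N\overset{\mathrm p}{\to}0.\tag{4}$$
Also $\omega\overset{\mathrm p}{\to}0$. By Theorem 2, it suffices to show that the cells are simple and that $\Delta=O_{\mathrm p}(1)$. The order of $\hat{\mathsf V}$ then follows from Lemmas 2 and 4 and Section B.3.

#### C.1 Thresholding and boxes

In cases (a) and (c), $K$ is a product of subsets of $\mathbb R$ and a union of at most $2^s$ boxes. Hence $K$ is simple and $H$ is additive, so $c_{ij}=0$ for $i\ne j$.

Redraw $Z_j$ from its conditional law given $G$ and $K$, and mark the resulting variables with primes. Then $Z_j-Z_j'=-\eta^2(\xi_j-\xi_j')$. Both $\xi_j$ and $\xi_j'$ are Gaussian with bounded variance under $\mathbb P_K$. Jensen's inequality and (1) give $\chi_j\le C$, and so $\Delta\le C$.

If the SNPs are independent, then $T$ is a sum over $j\in S$ of conditionally independent terms with $L^2$ norms at most $Cn_j$. Thus $\mathrm{Var}_KT=o_{\mathrm p}(N^2)$, while $\mathbb E_KT=\mathrm{Var}_KU$ by (3). With Lemma 4, this shows that $\hat{\mathsf V}$ is asymptotically equivalent to $\mathrm{Var}_K(U)/D^2$, the variance in Theorem 1 of MWW.

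#### C.2 Decay of correlations after clumping

Write $j\sim l$ for linked SNPs. Apart from ties, clumping returns a given set $S$ of mutually unlinked SNPs exactly when
$$|W_j|>\lambda\ \ (j\in S),\qquad |W_l|\le m_l(W):=\max\big(\lambda,\ |W_j|:j\in S,\ j\sim l\big)\ \ (l\notin S).\tag{5}$$
This follows by induction in decreasing order of $|W_j|$.

Fix the signs of the selected $W_j$, and the order of $|W_i|$ and $|W_j|$ for each selected pair with $|i-j|\le2d$. This splits (5) into at most $2^{(2d+1)s}$ polyhedra. After enlarging $L$, every cell is simple.

Put $\pi_k=\mathbb P(|W_k|>\lambda)$, and define the sub-probability measure $\mathbb Q_k$ by $\mathbb Q_kF=\mathbb E[F;k\in S]/\pi_k$. Below, $H$ and $c_{ij}$ refer to the realized cell.

**Lemma 5.** For every $k$ and $2\le r\le4$,
$$\|H_{i_1\dots i_r}\|_{L^8(\mathbb Q_k)}\le C\exp\{-c\,\mathrm{diam}(i_1,\dots,i_r)\}.$$

*Proof.* Let $W'=X+Z'$ be a conditionally independent copy of $W$ given $(G,S)$. Then $(G,Z',S)$ and $(G,Z,S)$ have the same law.

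*Moments.* The event $k\in S$ implies $|W_k|>\lambda$. The latter event is independent of $(Z_l)_{l\ne k}$, and it is also independent of $\xi$. Hence $\xi_k$, each $Z_l$ with $l\ne k$, and $\sum_{l\ne k}(\Omega_{XX})_{kl}Z_l$ have bounded moments under $\mathbb Q_k$. The same holds for their primed versions. Since
$$Z_k-Z_k'=-\eta^2(\xi_k-\xi_k')-\sum_{l\ne k}(\Omega_{XX})_{kl}(Z_l-Z_l'),$$
every coordinate of $\zeta=Z-\mathbb E[Z\mid G,S]$ has bounded moments of each order under $\mathbb Q_k$.

*Swapping.* Let $n$ be the largest gap between consecutive indices among $i_1,\dots,i_r$. Strictly inside this gap, choose $n_0$ disjoint integer intervals $(t-2d,t+2d]$ that do not contain $k$. We can take $n_0\ge(n-1)/(4d)-2$. Call their centers $t$ *cuts*.

Condition on $X=x$ and $S$. Then $W$ has a product Gaussian law restricted to (5). For each cut $t$, let $I_t$ be the set of unselected $l\in(t-d,t+d]$ that have a selected neighbor. Each such $W_l$ appears only in its own constraint.

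Integrating out these coordinates in both copies produces the factor
$$\Psi_t=\prod_{l\in I_t}F_l(m_l(W))\,F_l(m_l(W'))\le1,\qquad F_l(y)=\mathbb P\big(|\mathcal N(x_l,\eta^2)|\le y\big).$$
This factor depends only on sites in $(t-2d,t+2d]$. Every other factor of the joint density is symmetric in the two copies and involves sites on only one side of $t$.

Let $\sigma_t$ exchange the two copies at all sites to the right of $t$. Given $(W,W')$, declare each cut *open*, independently, with probability $\min\{1,(\Psi_t\circ\sigma_t)/\Psi_t\}$.

When $t$ is open, its weight is $\min(\Psi_t,\Psi_t\circ\sigma_t)$, which is invariant under $\sigma_t$. The open and closed weights of all other cuts are invariant as well. Thus $\sigma_t$ preserves the law of the retained coordinates on the event that $t$ is the first open cut.

Let $f$ and $g$ be monomials in the variables $\zeta_{i_1},\dots,\zeta_{i_r}$ to the left and right of the gap, respectively, and let $f',g'$ be their values in the second copy. The swap reverses the sign of $(f-f')(g-g')$. Therefore
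$$\mathrm{Cov}(f,g\mid X,S)=\tfrac12\mathbb E[(f-f')(g-g');\ \text{no cut is open}\mid X,S].$$
Let $q(X,S)$ be the conditional probability that no cut is open. A joint cumulant is a polynomial in moments that vanishes when every moment factors across the gap. Hölder's inequality now gives
$$|\mathrm{cum}(Z_{i_1},\dots,Z_{i_r}\mid X,S)|\le Cq^{1/2}\max_l\mathbb E[\zeta_{i_l}^8\mid X,S]^{r/8}.\tag{6}$$

*Open cuts are frequent.* Call an interval *good* for $W$ if $|Z_j|\le R$ and $|W_j|\ge1/R$ at each of its sites. Choose the constant $R\ge1$ large enough that, given $(X,Z_k)$, each of our intervals is good with probability at least $0.9$. These events are conditionally independent.

By Hoeffding's inequality, the event that at least a third of the intervals are bad for $W$ has $\mathbb Q_k$-measure at most $e^{-cn_0}$. The same is true for $W'$.

Suppose the interval at $t$ is good for both copies, and let $l\in I_t$. By (5), $m_l(W)\ge|x_l|-R$. Either swapped copy differs from $W$ by at most $2R$ at each site of the interval. Its value $y$ of $m_l$ therefore satisfies
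$$y\ge\max(1/R,\ |x_l|-3R).$$
The interval $[-y,y]$ contains a subinterval of length $1/R$ within distance $3R+1$ of $x_l$, so $F_l(y)\ge c$. The cut thus opens with probability at least $\Psi_t\circ\sigma_t\ge c_0$, for a constant $c_0>0$. We conclude that
$$\mathbb Q_kq\le2e^{-cn_0}+(1-c_0)^{n_0/3}\le Ce^{-cn}.$$

Combine this with (1), (6), the moment bounds and Hölder's inequality. Since $n\ge\mathrm{diam}(i_1,\dots,i_r)/3$, the lemma follows. ∎

The event $k\in S$ is determined by $S$. Lemma 5 and Minkowski's inequality therefore give
$$\|c_{ij}\|_{L^2(\mathbb Q_k)}\le Ce^{-c|i-j|},\qquad \|\chi_i\|_{L^2(\mathbb Q_k)}\le C .$$
Set $\Theta_k=\sum_{i,j}r_{jk}(1+\chi_i)c_{ij}$. By (4) and Cauchy–Schwarz,
$$(\Delta-1)N\le C\sum_{k\in S}n_k\Theta_k,\qquad \mathbb E[\Theta_k;k\in S]\le C\pi_k.\tag{7}$$

#### C.3 Clumping retains a fixed share of the strength

It remains to compare $N$ with a truncated version of $\sum_kn_k\pi_k$. We use two facts.

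First, Gebelein's inequality states that functions of two jointly Gaussian variables have correlation at most the absolute correlation of those variables. With Assumption 3, it gives, for fixed coefficients $b_k$,
$$\mathrm{Var}\Big(\sum_kb_k\mathbf 1\{|W_k|>\lambda\}\Big)\le C\sum_kb_k^2\pi_k.\tag{8}$$

Second, fix $C_0\ge4$. Call $k$ *covered* if some $j\in S$ satisfies $|j-k|\le d$ and $n_j\ge n_k/C_0$. We claim that
$$\mathbb P(|W_k|>\lambda,\ k\text{ is not covered})\le\delta_0\pi_k,\tag{9}$$
where $\delta_0\to0$ as $C_0\to\infty$, uniformly in $k$, $\theta$ and $\lambda$.

On the event in (9), some neighbor $j$ has $|W_j|>|W_k|>\lambda$ and $n_j<n_k/C_0$. Writing $y=|\theta_k|$, this forces $y^2\ge C_0-1$ and $|\theta_j|\le y/2$. For each such $j$,
$$\mathbb P(|W_j|>|W_k|>\lambda)\le\mathbb P(\lambda<|W_k|\le3y/4)+\mathbb P\{|W_j|>\max(\lambda,3y/4)\}.$$
If $\lambda\le3y/4$, the right side is at most $Ce^{-cy^2}$, while $\pi_k\ge1/2$. Otherwise the first term vanishes. With $\sigma^2=1+\eta^2$ and $\bar\Phi=1-\Phi$, the second term divided by $\pi_k$ is at most
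$$\frac{2\bar\Phi((\lambda-y/2)/\sigma)}{\bar\Phi((\lambda-y)/\sigma)}\le4\bar\Phi\Big(\frac y{4\sigma}\Big),$$
by the log-concavity of $\bar\Phi$. Summing over at most $2d$ neighbors proves (9).

Now fix $\delta\in(0,1)$. Let $m\ge0$ be the smallest number with $\sum_{k:n_k>m}\pi_k\le\delta$, and put
$$N_m=\sum_{k:n_k\le m}n_k\pi_k .$$
Since $s\to\infty$ in probability, eventually $m\ge1$. By (7) and Markov's inequality,
$$\mathbb P\{(\Delta-1)N>CN_m/\delta\}\le2\delta.\tag{10}$$

We next show that $N_m/m\to\infty$. Suppose instead that $N_m=O(m)$ along a subsequence. The number of selected SNPs with $n_k>m$ has mean at most $\delta$, so
$$N\le O_{\mathrm p}(m)+O_{\mathrm p}(1)\max_{k\in S}n_k .$$
By (4), it follows that $\max_{k\in S}n_k=o_{\mathrm p}(m)$.

By the minimality of $m$, there is a set $I\subset\{k:n_k\ge m\}$ with $\delta<\sum_{k\in I}\pi_k\le2$. The second moment method and (8) show that some $k\in I$ exceeds the threshold with probability at least $c\delta$. Choose $C_0$ so that $\delta_0\le\min(c\delta/4,\delta)$. By (9), $\max_{k\in S}n_k\ge m/C_0$ with probability at least $c\delta/2$. This is a contradiction.

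Finally, (8) and $N_m/m\to\infty$ give
$$\sum_{k:n_k\le m}n_k\mathbf 1\{|W_k|>\lambda\}\ge N_m/2$$
with probability tending to one. By (9), the uncovered SNPs contribute at most $N_m/4$ to this sum, with probability at least $1-4\delta$. Each selected SNP covers at most $2d+1$ SNPs. Hence
$$N\ge\frac{N_m}{4C_0(2d+1)}$$
with probability at least $1-4\delta-o(1)$. Together with (10), and since $\delta$ is arbitrary, this proves that $\Delta=O_{\mathrm p}(1)$. ∎

### D Remaining proofs

**Proof of Proposition 1.** Put
$$x=p^{-1/2}\sum_j(X_j-t_p),\qquad y=p^{-1/2}\sum_j(Y_j-\beta t_p).$$
Given the first outcome, $x$ has density $2\phi(x)\Phi(x/\eta)$, and $y$ is an independent standard normal variable. Here $H(X)=H_0(x)$, where $H_0(x)=-\log\Phi(x/\eta)$.

Let $\psi_0(x)=x+H_0'(x)$ be the negative score of $x$. We have $0\le H_0''\le\eta^{-2}$. Also $\psi_0''<0$, by the strict convexity of the inverse Mills ratio (Sampford, 1953).

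Lemma 1(i) gives $\hat D/(pt_p^2)\to1$ in probability and
$$U/(t_p\sqrt p)=y-\beta\psi_0(x)+O_{\mathrm p}(1/t_p).$$
At $b=\hat\beta$, both $h$ and $e$ equal $t_p(-\beta\mathbf 1,\mathbf 1)$ up to a vector of length $O_{\mathrm p}(\sqrt p)$. Furthermore,
$$\hat\Sigma=\mathrm{diag}\big(I+H_0''\mathbf 1\mathbf 1^\top/p,\ I\big),$$
and the third-derivative term in $T(\hat\beta)$ is $O_{\mathrm p}(t_p\sqrt p)$. Thus $T(\hat\beta)/(pt_p^2)=1+\beta^2\psi_0'(x)+o_{\mathrm p}(1)$.

The two limits are $y-\beta\psi_0(x)$ and $\{y-\beta\psi_0(x)\}g(x)$, where $g=(1+\beta^2\psi_0')^{-1/2}$. Integration by parts shows that the first has mean zero and third moment $-2\beta^3\mathbb E\psi_0''(x)\ne0$. The second has mean $-\beta\,\mathbb Eg'(x)$, which is nonzero because $g'>0$. ∎

**Proof of Corollary 1.** Lemma 1(i) gives $J(\beta)=\tau^2\,\mathrm{tr}\,\Pi_{SS}+O_{\mathrm p}(\sqrt s)$. As a polynomial in $b-\beta$, the function $J(b)$ has linear coefficient $O_{\mathrm p}(\sqrt N)$ and quadratic coefficient $O_{\mathrm p}(D)$. Since $\hat\beta-\beta=O_{\mathrm p}(\sqrt N/D)$,
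$$J(\hat\beta)-J(\beta)=O_{\mathrm p}(N/D)=O_{\mathrm p}(1+1/\kappa)=o_{\mathrm p}(s).$$
Hence $\hat\tau^2-\tau^2=o_{\mathrm p}(1)$. The substitution changes $T(\hat\beta)$ by $(\hat\tau^2-\tau^2)\hat X^\top A\Pi A\hat X=o_{\mathrm p}(N)$. This is negligible by Lemma 4 and Section B.3. ∎
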